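\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb R}
\newcommand\del{\partial}
\newcommand\eps{\epsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\Mcal{\mathcal M}
\newcommand\Hcal{\mathcal H}
\newcommand\Rcal{\mathcal R}
\newcommand\ellb{\underline\ell}
\newcommand\lin{\mathrm{lin}}

\begin{document}

\title{Global evolution of the U(1) Higgs boson without spatial decay:\\ scattering and mass thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the ground state of the $U(1)$ Higgs--Dirac model is asymptotically stable under perturbations that are small in an unweighted Sobolev norm. No compact support, weight, or angular regularity is assumed. Resonant masses are allowed, and the result is uniform as the Dirac mass tends to zero. Two mass ratios are exceptional. At distance $\eta$ from them, data of size $\eps\ll\eta^{1/4}$ scatter and stay within $O(\eta^{-1/4}\eps^2)$ of the linear evolution, and the factor $\eta^{-1/4}$ is optimal. The resonances are controlled by an endpoint bilinear restriction estimate for general phases, of which we give a short proof.
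\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\paragraph*{Main objective.}
After symmetry breaking, the abelian Higgs model with one fermion becomes a system of Klein--Gordon equations coupled to a Dirac equation, whose mass $m_g$ may be arbitrarily small. Dong, LeFloch, and Wyatt \cite{DLW} proved that its ground state is stable under small, compactly supported perturbations, uniformly for $m_g$ between zero and the smaller boson mass. They obtained pointwise decay rates and energy bounds on hyperboloids, with a logarithmic loss for the Dirac field at top order. Their proof, like the earlier ones of Tsutsumi \cite{Ts1,Ts2}, derives decay in time from the localization of the data.

We show here that localization can be dispensed with, except possibly at two thresholds, where one particle has exactly the rest mass of a pair of others.

\paragraph*{The model of interest.}
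We keep the conventions of \cite{DLW}: the signature is $(-,+,+,+)$, $\Box=-\del_t^2+\Delta$, and $\gamma^\nu$ are the Dirac matrices in the Dirac representation. After a constant change of phase, the Higgs field is $\phi=v+\chi$, where $v>0$ and $\chi=h+i\theta$ with $h,\theta$ real. Set
$$
\varrho:=2vh+h^2+\theta^2,\qquad J^\nu[\psi,\psi']:=\psi^*\gamma^0\gamma^\nu\psi',
$$
and let a dot between four-vectors denote the Minkowski product. The system of \cite[Section 5.1]{DLW} reads
\begin{equation}\label{eq:sys}
\begin{aligned}
(\Box-m_q^2)A^\nu&=-2q(h\del^\nu\theta-\theta\del^\nu h)+2q^2\varrho A^\nu+qJ^\nu[\psi,\psi],\\
(\Box-m_\lambda^2)h&=-2qA\cdot\del\theta-2q^2v\theta^2+2\lambda v(h^2+\theta^2)+2\lambda\varrho h\\
&\qquad+(v+h)(q^2A\cdot A-g\psi^*\gamma^0\psi),\\
(\Box-m_q^2)\theta&=2qA\cdot\del h+2q^2vh\theta+2\lambda\varrho\theta+\theta(q^2A\cdot A-g\psi^*\gamma^0\psi),\\
i\gamma^\nu\del_\nu\psi-m_g\psi&=g\varrho\psi-q\gamma^\nu A_\nu\psi,
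\end{aligned}
\end{equation}
with masses $m_q^2=2q^2v^2$, $m_\lambda^2=4\lambda v^2$, and $m_g=gv^2$. Data are \textbf{Lorenz compatible} if $Y:=\del_\nu A^\nu-2qv\theta$ and $\del_tY$ vanish at $t=0$. Since $\Box Y=2q^2|\phi|^2Y$, the gauge condition $Y=0$ then holds for all times. Our estimates do not use this condition.

We fix an arbitrary $K_0\geq1$ and assume throughout that
\begin{equation}\label{eq:param}
q,\lambda,v\in[K_0^{-1},K_0],\qquad 0\leq m_g\leq K_0 .
\end{equation}
The \textbf{distance to the thresholds} is
$$
\eta:=\min\big(1,\ |m_q-2m_g|,\ |m_\lambda-2m_q|\big).
$$
With $F_{\mu\nu}=\del_\mu A_\nu-\del_\nu A_\mu$, we measure a state $\Phi=(A,\del_tA,\chi,\del_t\chi,\psi)$ by
\begin{equation}\label{eq:norm}
\begin{aligned}
\|\Phi\|_s:={}&\|A\|_{H^s}+\|\del_tA\|_{H^{s-1}}+\|F\|_{H^{s-1/2}}+\|\del_\nu A^\nu\|_{H^s}+\|\del_jF^{0j}\|_{H^{s-1}}\\
&+\|\chi\|_{H^{s+1/2}}+\|\del_t\chi\|_{H^{s-1/2}}+\|\psi\|_{H^s}.
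\end{aligned}
\end{equation}
This norm is translation invariant. It is dominated by the norm $\|A,\chi,\psi\|_{H^{s+1}}+\|\del_tA,\del_t\chi\|_{H^s}$ used in \cite{DLW}. A \emph{free solution} solves \eqref{eq:sys} with zero right-hand sides, and $\Phi^\lin$ is the free solution with the same data as $\Phi$.

\paragraph*{The nonlinear stability of the Higgs field.}

\begin{theorem}[Stability of the ground state without spatial decay]\label{thm:main}
There is an absolute constant $s_0$ with the following property. For each $s\geq s_0$ there exist $\eps_0,C_0>0$, depending only on $s$ and $K_0$, such that for all parameters \eqref{eq:param}:
\begin{enumerate}
\item[(i)] If $\eta>0$ and $\|\Phi_0\|_s\leq\eps\leq\eps_0\eta^{1/4}$, then \eqref{eq:sys} has a unique global solution with data $\Phi_0$ that is continuous in the norm \eqref{eq:norm}. It satisfies
\begin{equation}\label{eq:main}
\sup_t\|\Phi(t)\|_s\leq C_0\eps,\qquad \sup_t\|\Phi(t)-\Phi^\lin(t)\|_s\leq C_0\,\eta^{-1/4}\eps^2 .
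\end{equation}
Moreover, there are free solutions $\Phi^\pm$ with $\|\Phi(t)-\Phi^\pm(t)\|_s\to0$ as $t\to\pm\infty$.
\item[(ii)] For every $\eta\geq0$ and $T\geq1$, existence, uniqueness, and \eqref{eq:main} hold on $[-T,T]$, with $\eta$ replaced everywhere by $\eta_T:=\eta+T^{-1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality]\label{thm:sharp}
There is $c>0$, depending only on $s$ and $K_0$, with the following property. If $\eta_T\leq c$, there are a time $t_1\in(0,T]$ and smooth, Lorenz compatible data with $\|\Phi_0^\eps\|_s\leq\eps$ such that
$$
\liminf_{\eps\to0}\ \eps^{-2}\|\Phi^\eps(t_1)-\Phi^{\eps,\lin}(t_1)\|_s\geq c\,\eta_T^{-1/4}.
$$
\end{theorem}

Thus a global-in-time bound $\|\Phi-\Phi^\lin\|_s\lesssim\|\Phi_0\|_s^2$ holds for small data \emph{if and only if} $m_q\neq2m_g$ and $m_\lambda\neq2m_q$. The third threshold, $m_\lambda=2m_g$, is harmless.

No rate of decay can hold for all data in Theorem \ref{thm:main}. For localized data we recover the rates of \cite{DLW}, under a smallness condition that involves neither the size of the support nor higher derivatives.

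\begin{corollary}[Decay and uniform energy bounds]\label{cor:decay}
In Theorem \ref{thm:main}(i), let the data also be smooth and compactly supported. Then, for $t\geq1$,
$$
|A|+|\chi|\leq C_*t^{-3/2},\qquad|\psi|\leq C_*\min\big(t^{-1},m_g^{-1}t^{-3/2}\big).
$$
The hyperboloidal energies of $A,\chi,\psi$, commuted with any number of translations and boosts, are bounded in time. The constants depend on the data and on a lower bound for $\eta$, but not otherwise on $m_g$.
\end{corollary}

\begin{remark}
When $\eta=0$ we obtain only a lifespan $\gtrsim\eps^{-4}$. Theorem \ref{thm:sharp} shows that \eqref{eq:main} fails there, but does not decide whether all small non-localized solutions are global. For compactly supported data and $m_g\leq\min(m_q,m_\lambda)$, the thresholds are covered by \cite{DLW}. We have not tried to optimize $s_0$.
\end{remark}

\paragraph*{Two simpler models.}
The proof also applies to the Dirac--Klein--Gordon system
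\begin{equation}\label{eq:DKG}
(\Box-m^2)h=-\psi^*\gamma^0\psi,\qquad -i\gamma^\nu\del_\nu\psi+M\psi=h\psi,
\end{equation}
and, with $P_L=\frac12(I_4-\gamma_5)$, to the Dirac--Proca system in the form considered in \cite{DLW},
\begin{equation}\label{eq:DP}
(\Box-m^2)A^\nu=-J^\nu[\psi,P_L\psi],\qquad -i\gamma^\nu\del_\nu\psi+M\psi=-\gamma^\nu A_\nu P_L\psi .
\end{equation}

\begin{theorem}\label{thm:simple}
Let $m\in[K_0^{-1},K_0]$ and $M\in[0,K_0]$. Theorem \ref{thm:main} holds for \eqref{eq:DKG} with $\eta=1$, and for \eqref{eq:DP} with $\eta=\min(1,|m-2M|)$.
\end{theorem}

\paragraph*{Earlier work.}
For \eqref{eq:DKG}, Zhang \cite{Zhang} removed the compact support assumption and proved scattering uniformly in $M\in[0,1]$, for data with high-order polynomial weights. Without weights, Schottdorf \cite{Sch} treated non-resonant quadratic Klein--Gordon systems, and Bejenaru and Herr \cite{BH} treated \eqref{eq:DKG} for $2M>m>0$. Candy and Herr \cite{CH} reached the resonant range $m>2M>0$, at critical regularity, for data with more than $7/30$ angular derivatives. To our knowledge, no result without weights or angular regularity was available when $m\geq2M$. Theorem \ref{thm:simple} gives one for all masses, including $M=0$, although at much higher regularity than in \cite{BH,CH}.

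\paragraph*{Strategy of proof.}
We iterate in the $U^p$, $V^p$ spaces of \cite{KT,HHK}, localized to unit frequency cubes as in \cite{HTT}. Non-resonant interactions are treated by modulation estimates, as in \cite{Sch,BH}. The use of bilinear restriction estimates for resonant interactions is due to Candy and Herr \cite{CH}.

In a resonant triple the three waves have distinct velocities. The identity
\begin{equation}\label{eq:idea}
|u_1u_2u_3|=|u_1u_2|^{1/2}\,|u_2u_3|^{1/2}\,|u_3u_1|^{1/2}
\end{equation}
shows that the triple product is integrable if each pair belongs to $L^{3/2}(\RR^{1+3})$. This is exactly the endpoint of the bilinear restriction theory of Wolff \cite{Wolff} and Tao \cite{Tao2}. The endpoint estimate is due to Tao \cite{Tao1} for the cone, and to Lee \cite{Lee} and Yang \cite{Yang} for the paraboloid. The results for general phases in \cite{LV,Bej,Candy} exclude it. We prove it, in the stronger space $L^{3/2,1}$, by combining the geometric observation of Wolff and Tao with a $TT^*$ argument.

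\paragraph*{Challenges caused by a light fermion.}
Two further difficulties appear as $m_g\to0$. First, a fermion of low frequency resonates with bosons of arbitrarily high frequency, and no derivative can be lost in this interaction. We use a Lorentz boost, the spinorial null structure (see \cite{DFS}), and different weights for the null components of $A$; this dictates the norm \eqref{eq:norm}. Second, the Dirac current is not in $L^1_tL^\infty_x$. We show that the component of the current felt by a fast wave obeys a substitute estimate.

\paragraph*{Outline of this paper.}
Section \ref{sec:spaces} recalls the linear theory. The bilinear estimate is proved in Section \ref{sec:bil} and applied to triples of waves in Section \ref{sec:three}. Section \ref{sec:struct} analyzes the nonlinearities of \eqref{eq:sys}, and Section \ref{sec:proof} proves the theorems.

\section{Half-waves and adapted function spaces}\label{sec:spaces}

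\subsection{Notation}
Implicit constants depend only on $K_0$ and $s$. The letter $C$ in an exponent denotes an absolute constant, independent of $s$. All masses are $\lesssim1$, and boson masses are $\sim1$.

A \emph{wave} is a function $u(t,x)$ to which we attach a mass $m$ and a sign $\sigma=\pm1$. With $\omega=(m^2+|\xi|^2)^{1/2}$, its \emph{profile} is $e^{-i\sigma t\omega(D)}u(t)$. The wave is \emph{free} if the profile is constant. A spatial frequency $\xi$ has momentum and velocity
$$
p=(\sigma\omega,\xi),\qquad\beta=-\sigma\xi/\omega .
$$
The \emph{on-shell support} of $u$ is the set of momenta of its spatial frequencies. Complex conjugation reverses $p$ and preserves $\beta$. Given a unit vector $n$, we split $x=(x_\parallel,x_\perp)$ along $n$ and set
\begin{equation}\label{eq:kappa}
\Theta:=(1-n\cdot\beta)^{1/2},\qquad\kappa:=\omega\Theta^2=\omega+\sigma n\cdot\xi,\qquad\text{so that}\quad\kappa(2\omega-\kappa)=m^2+|\xi_\perp|^2 .
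\end{equation}
The \emph{unit cube at} $k\in\mathbb Z^3$ is $k+[-1,1]^3$. We fix a smooth, translation invariant partition of unity $\sum_kP_k=1$ in frequency, subordinate to these cubes. We also fix
$$
r=11/6,\qquad r'=11/5 .
$$

\subsection{The spaces $U^a$ and $V^a$}
Let $1<a<\infty$. A wave has \emph{$K$ steps} if its profile takes constant values $f_1,\dots,f_K$ on a partition of $\RR$ into intervals. It is a $U^a$ atom if $\sum\|f_i\|_2^a\leq1$, and $U^a$ is the corresponding atomic space. The $V^a$ norm is the supremum plus the $a$-variation of the right-continuous profile in $L^2$. We use the following facts from \cite{KT,HHK,KTV}.
\begin{itemize}
\item[(U1)] For $a<b$ we have $U^a\subset V^a\subset U^b\subset L^\infty_tL^2_x$. Translations and bounded spatial Fourier multipliers act boundedly on these spaces. An estimate of free waves in a space $L^a_tY$ extends to $U^a$. If the sets $E_j$ overlap at most $B$ times, then $\sum_j\|1_{E_j}(D)u\|_{U^2}^2\leq B\|u\|_{U^2}^2$.
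\item[(U2)] If $\|u\|_{V^a}\leq1$, then $u=\sum_{j\geq0}u_j$, where $u_j$ has $O(2^{aj})$ steps of norm $O(2^{-j})$. Hence a bound $O(K^b)$ with $b<1/a$, valid for waves with $K$ steps of norm at most one, extends to $V^a$.
\item[(U3)] If $G\in L^1_tL^2_x$ is supported in $0\leq t\leq T$, then
$$
\Big\|\int_0^te^{i\sigma(t-t')\omega(D)}G(t')\,dt'\Big\|_{U^a}\lesssim\sup\Big|\iint G\bar u\,dxdt\Big|,
$$
where the supremum is over \emph{test functions} $u$ supported in $0\leq t\leq T$ with $\|u\|_{V^{a'}}\leq1$.
\item[(U4)] Let $\Mcal_{<d}$ smoothly restrict the time frequency of the profile to $[-d/4,d/4]$, and let $\Mcal_{\geq d}=1-\Mcal_{<d}$. Both are bounded on $U^a$ and $V^a$, and $\|\Mcal_{\geq d}u\|_{L^a_tL^2_x}\lesssim d^{-1/a}\|u\|_{V^a}$.
\end{itemize}
If $(\del_t-i\sigma\omega)u=G$ with $G$ as in (U3), an integration by parts gives
\begin{equation}\label{eq:highmod}
\Mcal_{\geq d}u(t)=\int b(dt')\,e^{i\sigma t'\omega(D)}G(t-t')\,dt'
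\end{equation}
for a fixed bounded, rapidly decreasing function $b$. (Here $b$ is evaluated at the product of $d$ and $t'$.)

For three waves we set $\Omega:=\sum_j\sigma_j\omega_j(\xi_j)$ on $\xi_1+\xi_2+\xi_3=0$. If $|\Omega|\geq d$ on their frequency supports, then $\iint\prod_j\Mcal_{<d}u_j=0$. In this case $\iint u_1u_2u_3$ is a sum of three terms, in each of which one factor carries $\Mcal_{\geq d}$. We call it the factor of \emph{high modulation}. One factor will always be a test function, so these integrals converge absolutely.

\subsection{Strichartz estimates}
With a smooth cutoff to $\omega\sim l$, the kernel of $e^{it\omega(D)}$ is $O(l^2/|t|)$, uniformly in $m\geq0$. For $m\sim1$ and frequencies $\leq N$, it is $O(N^C|t|^{-3/2})$. These standard bounds and \cite{KeelTao} give the following estimates.

\begin{lemma}\label{lem:str}
Let $u$ be a free wave with data $f$.
\begin{enumerate}
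\item[(a)] If $a>2$ and $\frac1a+\frac1b=\frac12$, then $\|u\|_{L^a_tL^b_x}\lesssim\|\omega^{2/a}f\|_2$.
\item[(b)] For the same exponents, if $|\xi_\parallel|\sim N\geq1$ and $|\xi_\perp|\lesssim N$ on the support of $\widehat f$, then $\|u\|_{L^a_tL^b_\perp L^2_\parallel}\lesssim N^{1/a}\|f\|_2$.
\item[(c)] If $a>2$, $\frac1a+\frac1b\leq\frac12$, and $\widehat f$ is supported in the unit cube at $k$, then $\|u\|_{L^a_tL^b_x}\lesssim\la k\ra^{1/a}\|f\|_2$.
\item[(d)] If $m\sim1$, $a\geq2$, $\frac2a+\frac3b\leq\frac32$, and $\widehat f$ is supported in a cube of side $\delta\lesssim1$ inside $\la\xi\ra\leq N$, then $\|u\|_{L^a_tL^b_x}\lesssim N^C\delta^{\frac32-\frac3b-\frac2a}\|f\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the usual wave-admissible estimate. For (b), fix $\xi_\parallel$, apply the two-dimensional estimate with mass $\sim N$, and use Plancherel's theorem and Minkowski's inequality. Part (c) follows from Bernstein's inequality and (a) for bounded $k$, or (b) for large $k$. Part (d) follows from the Schr\"odinger-admissible estimate and Bernstein's inequality.
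\end{proof}

\section{An endpoint bilinear restriction estimate}\label{sec:bil}

\subsection{Statement}
Let $\varphi_1,\varphi_2$ be smooth real functions on balls $B(\xi_j^0,c_0)\subset\RR^3$. Assume that, for some unit vector $e$,
\begin{equation}\label{eq:geom}
\begin{gathered}
\nabla\varphi_1(\xi_1^0)-\nabla\varphi_2(\xi_2^0)=\alpha e\quad\text{with }|\alpha|\geq c_0,\\
\text{the eigenvalues of }\nabla^2\varphi_j(\xi_j^0)\big|_{e^\perp}\text{ have modulus at least }c_0\quad(j=1,2).
\end{gathered}
\end{equation}
In this section, constants depend only on $c_0$ and on bounds for finitely many derivatives of $\nabla\varphi_j$. A \emph{$\varphi_j$-wave} is a function $e^{it\varphi_j(D)}f$ with $\widehat f$ supported in $B(\xi_j^0,\rho_0)$, where $\rho_0$ is a small constant fixed below.

\begin{proposition}[Endpoint bilinear estimate]\label{prop:bil}
(a) For all $\varphi_j$-waves $u_j$ with data $f_j$,
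$$
\|u_1u_2\|_{L^{3/2,1}(\RR^4)}\lesssim\|f_1\|_2\|f_2\|_2 .
$$
(b) Let $\tau$ be a non-constant linear function on $\RR^4$ with $|\nabla\tau|\lesssim1$. Let $u_{1,1},\dots,u_{1,K}$ be $\varphi_1$-waves and $u_2$ a $\varphi_2$-wave, all with data of norm at most one. Suppose that $\int_{\tau\in I}|u_{1,i}u_2|\leq\Gamma|I|$ for every $i$ and every interval $I$, where $\Gamma\geq1$. Then, for disjoint intervals $I_1,\dots,I_K$,
$$
\Big\|\sum_i1_{\tau\in I_i}u_{1,i}u_2\Big\|_{L^{3/2,\infty}(\RR^4)}\lesssim\Gamma K^{2/5}.
$$
\end{proposition}

Let $\Xi_j$ be a smooth cutoff, equal to one on $B(\xi_j^0,\rho_0)$ and supported in $B(\xi_j^0,2\rho_0)$. For a bounded, compactly supported function $W$ on $\RR^4$, define an operator on $L^2(\RR^3)$ by
$$
S_W:=\int\Xi_1(D)e^{-it\varphi_1(D)}\,W(t)\,e^{it\varphi_2(D)}\Xi_2(D)\,dt .
$$
Then $\la S_Wf_2,f_1\ra=\int Wu_2\bar u_1$. The adjoint $S_W^*$ has the same form, with the phases exchanged. Given $D>0$, we write $W_i:=1_{iD\leq t<(i+1)D}W$.

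\subsection{Interactions at distant points}

\begin{lemma}\label{lem:far}
The following estimates hold, as do their analogues for $S_{W'}S_W^*$.
\begin{enumerate}
\item[(i)] If $W,W'$ are supported in time intervals of length $d$, at distance between $d$ and $2d$, then
\begin{equation}\label{eq:far}
\|S_{W'}^*S_W\|\lesssim d^{-1}\|W\|_2\|W'\|_2 .
\end{equation}
\item[(ii)] For all $W,W'$ and $D>0$, $\ \|\sum_{|i-j|\geq2}S_{W_i'}^*S_{W_j}\|\lesssim D^{-1}\|W\|_2\|W'\|_2$.
\item[(iii)] The bound \eqref{eq:far} holds whenever the supports of $W,W'$ are at distance at least $d$ in $\RR^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $S_{W'}^*S_W$. If $W$ is supported in a time interval of length $d$, Bernstein's inequality gives $\|S_W\|\lesssim d^{1/2}\|W\|_2$. So in (i) we may take $d$ large. Put $R=d^{1/2}$, and translate time so that $|t|\lesssim d$ on both supports.

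\smallskip\noindent{\bf Step 1. Wave packets.}
Let $b_1,b_2$ be smooth and supported in the unit balls of $\RR^3$ and $\RR^4$. For $X=(\xi,y)\in\RR^6$ and $Z=(z,\zeta)\in\RR^8$, with $z=(t,x)$ and $\zeta=(\zeta_0,\vec\zeta\,)$, set
$$
\widehat{\phi_X}(\xi')=R^{3/2}b_1(R(\xi'-\xi))e^{-iy\cdot\xi'},\qquad
\Psi_Z(z')=R^{-2}b_2((z'-z)/R)e^{i\zeta\cdot z'}.
$$
For suitably normalized $b_1,b_2$, we have $f=\int\widetilde f(X)\phi_X\,dX$ with $\widetilde f(X)=\la f,\phi_X\ra$ and $\|\widetilde f\|_2=\|f\|_2$. Likewise $W=\int\widetilde W(Z)\Psi_Z\,dZ$.

Let $\phi^j_X=e^{it\varphi_j(D)}\Xi_j(D)\phi_X$ and $\mathbf p_j(\xi)=(\varphi_j(\xi),\xi)$. For $|t|\lesssim R^2$, this function is $R^{-3/2}e^{i\mathbf p_j(\xi)\cdot z}$ times an amplitude which is smooth at scale $R$ and decays rapidly in $R^{-1}|x-y+t\nabla\varphi_j(\xi)|$. Integrating by parts, we find that $B(Z,X_1,X_2):=\int\Psi_Z\phi^2_{X_2}\overline{\phi^1_{X_1}}$ satisfies
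\begin{equation}\label{eq:B}
|B|\lesssim R^{-1}\big\la R(\zeta+\mathbf p_2(\xi_2)-\mathbf p_1(\xi_1))\big\ra^{-100}\prod_{j=1,2}\big\la R^{-1}(x-y_j+t\nabla\varphi_j(\xi_j))\big\ra^{-100}.
\end{equation}
It vanishes unless $\xi_j\in B(\xi_j^0,3\rho_0)$. Now
$$
\la S_Wf,S_{W'}f'\ra=\int\widetilde W(Z)\widetilde f(X_2)B(Z,X_1,X_2)\,\overline{\widetilde{W'}(Z')\widetilde{f'}(X_2')B(Z',X_1,X_2')},
$$
integrated over all five variables. On the support of the integrand, $t'-t$ has a fixed sign and $d/2\leq|t'-t|\leq5d$. Apply the Cauchy--Schwarz inequality, grouping $\widetilde W$ with $\widetilde{f'}$, and $\widetilde{W'}$ with $\widetilde f$. By symmetry it remains to show that, for all $Z$ and $X_2'$,
\begin{equation}\label{eq:schur}
\int|B(Z,X_1,X_2)|\,|B(Z',X_1,X_2')|\,dX_1dX_2dZ'\lesssim R^{-2},
\end{equation}
where $t'$ is restricted to this range.

\smallskip\noindent{\bf Step 2. Proof of \eqref{eq:schur}.}
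Extend $\varphi_2$ from $B(\xi_2^0,3\rho_0)$ to $\RR^3$ so that $\nabla\varphi_2=\nabla\varphi_2(\xi_2^0)+O(\rho_0)$ everywhere. By \eqref{eq:B}, the integral of the first factor over $X_2$ is
$$
\lesssim R^{-1}\big\la R(\zeta_0-\varphi_1(\xi_1)+\varphi_2(\xi_1-\vec\zeta\,))\big\ra^{-10}\big\la R^{-1}(x-y_1+t\nabla\varphi_1(\xi_1))\big\ra^{-10}.
$$
The integral of the second factor over $(x',\zeta')$ is
$$
\lesssim R^{-2}\big\la R^{-1}(y_1-y_2'-t'\nabla\varphi_1(\xi_1)+t'\nabla\varphi_2(\xi_2'))\big\ra^{-10}.
$$
Integration of the product over $y_1$ gives a factor $R^3$. Writing $t'-t=R^2\varsigma$, we bound the left-hand side of \eqref{eq:schur} by
$$
R^2\int\big\la R(\mathcal G(\xi_1,\varsigma)-a)\big\ra^{-10}d\xi_1d\varsigma,
$$
where $a\in\RR^4$ depends only on $Z,X_2'$, and
$$
\mathcal G(\xi_1,\varsigma):=\Big(\varphi_1(\xi_1)-\varphi_2(\xi_1-\vec\zeta\,),\ \varsigma\big(\nabla\varphi_1(\xi_1)-\nabla\varphi_2(\xi_2')\big)\Big).
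$$
The domain is convex, and $\frac12\leq|\varsigma|\leq5$ on it. Up to $O(\rho_0)$, the differential of $\mathcal G$ is
$$
(\dot\xi,\dot\varsigma)\mapsto\big(\alpha e\cdot\dot\xi,\ \varsigma\nabla^2\varphi_1(\xi_1^0)\dot\xi+\alpha\dot\varsigma e\big).
$$
By \eqref{eq:geom} this map is uniformly invertible. Its average along a segment has the same form. Thus $\mathcal G$ is bi-Lipschitz if $\rho_0$ is small, and the last integral is $O(R^{-4})$. This proves (i).

\smallskip\noindent{\bf Step 3. Consequences.}
Group the pairs $|i-j|\geq2$ by a Whitney decomposition into pairs of intervals as in (i), with $d=2^lD$ and $l\geq0$. At each scale an interval has at most three partners. Part (ii) follows by Cauchy--Schwarz and summation in $l$.

For (iii), apply (ii) with $D=\max(1,d/C')$, where $C'$ is large. If $d\leq C'$, the terms $|i-j|\leq1$ are covered by the first observation of the proof. If $d>C'$, they involve only points with $|t-t'|\leq2d/C'$ and $|x-x'|\geq d/2$. There the kernel of $\Xi_1^2(D)e^{i(t-t')\varphi_1(D)}$ is $O(|x-x'|^{-10})$. Since $\|e^{it\varphi_2(D)}\Xi_2(D)f\|_\infty\lesssim\|f\|_2$, Schur's test gives \eqref{eq:far}.
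\end{proof}

\subsection{Proof of Proposition \ref{prop:bil}}

{\bf Step 1. A single level.}
Say that $W$ has \emph{scale} $R$ if $|W|\leq R^{-1}$ and $\|W\|_2^2\lesssim R$. Set
$$
\Rcal_D(W)^2:=\sup_{\|f\|_2=1}\sum_i\|S_{W_i}f\|_2^2=\big\|(S_{W_i}S_{W_j}^*)_{i,j}\big\|_{\ell^2L^2\to\ell^2L^2}.
$$
We have $\|S_{W_i}\|\lesssim D/R$. Group consecutive intervals into blocks of length $D'\geq D$. The entries from equal or adjacent blocks form a matrix of norm $\lesssim(D'/D)(D/R)^2$. By Lemma \ref{lem:far}(iii), the other entries form a matrix of norm $\lesssim\|W\|_2^2/D'$. For $D\leq R$, the choice $D'\sim R(R/D)^{1/2}$ gives
\begin{equation}\label{eq:row}
\Rcal_D(W)\lesssim(D/R)^{1/4}.
\end{equation}
For any $W,W'$, Lemma \ref{lem:far}(ii) and Cauchy--Schwarz give
\begin{equation}\label{eq:nearfar}
\|S_{W'}^*S_W\|\lesssim\Rcal_D(W)\Rcal_D(W')+D^{-1}\|W\|_2\|W'\|_2 .
\end{equation}
Taking $W'=W$ and $D=R$, we obtain $\|S_W\|\lesssim1$. Apply this to $\sum\pm W_i$ and average over the signs. It follows that $\Rcal_D(W)\lesssim1$ for every $D$.

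\smallskip\noindent{\bf Step 2. Proof of (a).}
If $W,W'$ have scales $R\leq R'$, use \eqref{eq:row} for $W'$ and \eqref{eq:nearfar} with $D=R^{1/4}R'^{3/4}$. This gives
$$
\|S_{W'}^*S_W\|\lesssim(R/R')^{1/16},
$$
and by symmetry the same holds for $S_{W'}S_W^*$. If $\|W\|_{L^{3,\infty}}\leq1$, the restriction of $W$ to $\{(2R)^{-1}<|W|\leq R^{-1}\}$ has scale $R$. Summing over dyadic $R$ by the Cotlar--Stein lemma, we get
\begin{equation}\label{eq:SW}
\|S_W\|\lesssim\|W\|_{L^{3,\infty}} .
\end{equation}
Part (a) follows by duality.

\smallskip\noindent{\bf Step 3. Proof of (b).}
We bound $\sum_i\int_{E\cap\{\tau\in I_i\}}|u_{1,i}u_2|$ for a bounded set $E$ of positive measure. Subdivide the intervals into at most $2K$ pieces, so that each slab meets $E$ in measure at most $E_0:=|E|/K$. Put $l=(E_0/K)^{1/3}$. The intervals shorter than $l$ contribute $O(\Gamma Kl)$.

Number the remaining intervals consecutively. Their contribution has the form $\sum_i\la S_if_2,f_{1,i}\ra$, where $S_i$ is the operator of a weight that is bounded by one and supported in the part of $E$ in the $i$-th slab. By \eqref{eq:SW}, $\|S_i\|\lesssim E_0^{1/3}$. By Lemma \ref{lem:far}(iii), $\|S_iS_j^*\|\lesssim E_0/(l|i-j|)$ for $|i-j|\geq2$. Hence
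$$
\sum_i\|S_if_2\|_2^2\lesssim E_0^{2/3}+E_0l^{-1}\log(2K).
$$
By Cauchy--Schwarz, the total is $\lesssim\big(\Gamma+\log^{1/2}(2K)\big)K^{1/3}|E|^{1/3}$, which proves (b). \qed

\section{Three-wave interactions}\label{sec:three}

\subsection{Resonant triples}
In this section $u_1,u_2,u_3$ are scalar waves of masses $m,M,M$, with $m\sim1$ and $0\leq M\lesssim1$. We set
$$
\delta_0:=\min\big(1,|m^2-4M^2|^{1/2}\big),\qquad[p]:=(p^0)^2-|\vec p\,|^2 .
$$
Lorentz transformations map free waves to free waves and preserve $\|\omega^{1/2}f\|_2$. The spaces $U^a,V^a$ always refer to the original time variable.

\begin{lemma}[Estimate near a resonance]\label{lem:res}
There is $c_*>0$ with the following property. Consider an inertial frame with Lorentz factor $\gamma$ relative to the original one, and let $\Lambda\geq1$. In this frame, let $p_j=(\sigma_j\omega_j(\xi_j),\xi_j)$ satisfy
$$
|p_j|\leq\Lambda,\qquad|p_1+p_2+p_3|\leq c_*\Lambda^{-2}\delta^2,\qquad\delta:=\min(1,\delta_0+|\xi_2-\xi_3|)>0,
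$$
and let the on-shell support of $u_j$ lie within $c_*\Lambda^{-2}\delta$ of $p_j$. Let $\{i,j,l\}=\{1,2,3\}$. Assume either that $\gamma=1$, or that in the original frame $\omega\gtrsim\gamma$ on the supports of $u_i$ and $u_l$. Then
$$
\iint|u_1u_2u_3|\lesssim\Lambda^C\delta^{-1/2}\|\omega^{1/2}u_i\|_{U^2}\|\omega^{1/2}u_j\|_{U^2}\|\omega^{1/2}u_l\|_{V^{r'}}.
$$
\end{lemma}

\begin{proof}
{\bf Step 1. The rest frame.}
The vector $P=p_2+p_3$ satisfies $[P]=m^2+O(c_*\Lambda^{-1}\delta^2)$. If $\sigma_2\neq\sigma_3$, then $[P]\leq0$. So $\sigma_2=\sigma_3=-\sigma_1$, and after conjugation we may assume $\sigma_2=1$.

Pass to the rest frame of $P$, by a boost of norm $O(\Lambda)$. There $p_2$ and $p_3$ have equal energies $\sim1$ and spatial parts $\pm\rho e$, where $|e|=1$ and $4\rho^2=[P]-4M^2\lesssim1$. We claim that
\begin{equation}\label{eq:rho}
\rho\gtrsim\delta/\Lambda .
\end{equation}
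If $\delta_0\geq\delta/2$, this follows from $4\rho^2=m^2-4M^2+O(c_*\delta^2)$. Otherwise $\delta/2\leq|\xi_2-\xi_3|\lesssim\Lambda\rho$, because $p_2-p_3=(0,2\rho e)$ in the rest frame. By \eqref{eq:rho}, the rest-frame frequencies of $\bar u_1,u_2,u_3$ lie within $O(c_*\rho)$ of $0,\rho e,-\rho e$.

\smallskip\noindent{\bf Step 2. Rescaling.}
Write the rest-frame coordinates as $(\rho^{-2}\tilde t,\rho^{-1}\tilde x)$, and put $u=\rho^{3/2}\tilde u$. Then
$$
\iint|u_1u_2u_3|=\rho^{-1/2}\iint|\tilde u_1\tilde u_2\tilde u_3|,
$$
and for free waves $\|\tilde f\|_2\sim\|\omega^{1/2}f\|_2$. The new phases are $\rho^{-2}\omega_j(\rho\xi)$, near the points $0,e,-e$. Their gradients have uniformly bounded derivatives. At these points, the gradients are $0$ and $\pm e/\omega_2(\rho e)$, and the Hessians on $e^\perp$ are multiples of the identity of size $\sim1$. So each pair satisfies \eqref{eq:geom}, and Proposition \ref{prop:bil} applies if $c_*$ is small.

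The original time is $t=\gamma'\rho^{-2}\tau$, where $\gamma'\lesssim\gamma\Lambda$ and $\tau$ is linear in $(\tilde t,\tilde x)$ with $|\nabla\tau|\sim1$. Let $E$ be a lower bound for $\omega$ on the supports of $u_i,u_l$ in the original frame. For free waves with these supports,
$$
\int_{\tau\in I}|\tilde u_i\tilde u_l|=\rho^2\int_{t\in\gamma'\rho^{-2}I}|u_iu_l|\leq\gamma'|I|\,\|f_i\|_2\|f_l\|_2\lesssim\frac{\gamma'}E|I|\,\|\tilde f_i\|_2\|\tilde f_l\|_2 .
$$
Either $E\gtrsim\gamma$ by assumption, or $\gamma=1$ and $E\gtrsim\Lambda^{-1}$ because the rest-frame energies are $\sim1$. Thus we may take $\Gamma\lesssim\Lambda^2$ in Proposition \ref{prop:bil}(b).

\smallskip\noindent{\bf Step 3. Transference.}
As in \cite{Candy}, an atom is bounded pointwise by the square function of the free waves composing it. By Khintchine's inequality, it is therefore bounded by a constant times the expected modulus of their random sum. The spaces $L^{3/2,1}$ and $L^{3/2,\infty}$ are normable. Hence Proposition \ref{prop:bil}(a) extends to $U^2\times U^2$, and (b) extends to a second factor in $U^2$.

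Let $\omega^{1/2}u_i,\omega^{1/2}u_j$ have unit $U^2$ norm. Let $\omega^{1/2}u_l$ have $K$ steps of norm at most one, so that its $U^2$ norm is at most $K^{1/2}$. By \eqref{eq:idea} and H\"older's inequality in Lorentz spaces,
$$
\iint|\tilde u_1\tilde u_2\tilde u_3|\lesssim\|\tilde u_l\tilde u_i\|_{L^{3/2,\infty}}^{1/2}\|\tilde u_l\tilde u_j\|_{L^{3/2,1}}^{1/2}\|\tilde u_i\tilde u_j\|_{L^{3/2,1}}^{1/2}\lesssim\Lambda K^{9/20}.
$$
Since $9/20<1/r'$, we conclude by (U2) and \eqref{eq:rho}.
\end{proof}

\subsection{An estimate with polynomial loss}
We use the matrices $\alpha^j=\gamma^0\gamma^j$, the symbol $H(\xi)=\alpha\cdot\xi+M\gamma^0$, and the orthogonal projections $\Pi_\sigma(\xi)=\frac12(1-\sigma H(\xi)/\omega)$. A \emph{spinor wave} of sign $\sigma$ takes values in the range of $\Pi_\sigma(D)$.

\begin{proposition}\label{prop:crude}
Let each $u_j$ have frequencies in a unit cube inside $\la\xi\ra\leq N$. Suppose that one of them is supported in $0\leq t\leq T$, where $T\geq1$. Measure it in $V^2$ if it is $u_1$, and in $V^{r'}$ otherwise. Measure the other two in $U^2$. Then
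$$
\Big|\iint u_1u_2u_3\Big|\lesssim N^C(\delta_0^2+T^{-1})^{-1/4}\prod_j\|u_j\| .
$$
If $u_2u_3$ is replaced by $\psi^*\gamma^0\psi'$, with spinor waves $\psi,\psi'$, the factor $(\delta_0^2+T^{-1})^{-1/4}$ can be omitted.
\end{proposition}

\begin{proof}
{\bf Step 1. Decomposition.}
Let $\delta_1=\max(\delta_0,T^{-1/2})$. Perform a Whitney decomposition of the $(\xi_2,\xi_3)$ space relative to the diagonal, starting at scale $1$ and stopping at scale $\delta_1$. It yields products of cubes of dyadic side $\delta$, on which $\min(1,\delta_1+|\xi_2-\xi_3|)\sim\delta$. Subdivide them into products $q_2\times q_3$ of cubes of side $c_1N^{-2}\delta$, with $c_1$ small. On each product, restrict $u_1$ to $-(q_2+q_3)$.

At a given scale, each of the three families of frequency sets overlaps $O(N^C)$ times. By (U1), we can sum the two $U^2$ factors with Cauchy--Schwarz and take the supremum of the third. It therefore suffices to prove the bound $N^C\delta^{-1/2}$ for a single product.

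\smallskip\noindent{\bf Step 2. A single product.}
At the last scale, if $\delta_1>\delta_0$, H\"older's and Bernstein's inequalities give $T\delta^{3/2}\sim\delta^{-1/2}$. In all other cases $\delta\sim\min(1,\delta_0+|\xi_2-\xi_3|)$. Note that $p_1+p_2+p_3=(\Omega,0)$. If $|\Omega|\leq c_1N^{-2}\delta^2$ at some point of the product, Lemma \ref{lem:res} applies with $\gamma=1$ and $\Lambda\sim N$.

Otherwise, one factor has high modulation $d=c_1N^{-2}\delta^2$. Each factor obeys an $L^4_{t,x}$ estimate with constant $N^C\delta^{1/4}$. Indeed, either $\delta\sim1$ and Lemma \ref{lem:str}(c) applies, or $\delta\ll1$, in which case $M\sim1$ and Lemma \ref{lem:str}(d) applies. If the factor of high modulation is measured in $U^2$ or $V^2$, (U4) gives the bound $N^Cd^{-1/2}\delta^{1/2}$, as required.

If it is measured in $V^{r'}$, then it is not $u_1$. We put it in $L^{r'}_tL^2_x$, put $u_1$ in $L^a_tL^4_x$ with $\frac1a=\frac1r-\frac14=\frac{13}{44}$, and put the last factor in $L^4_{t,x}$. Lemma \ref{lem:str}(d) gives
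$$
N^C\delta^{-2/r'}\delta^{3/4-2/a}\delta^{1/4}=N^C\delta^{-1/2}.
$$

\smallskip\noindent{\bf Step 3. The spinor form.}
Here $u_2$ stands for the components of $\psi^*$. If $\sigma_2\neq\sigma_3$, then
$$
\Omega(\Omega-2\sigma_1\omega_1)=[p_2+p_3]-m^2\leq-m^2 .
$$
So $|\Omega|\gtrsim1/N$, and the modulation argument of Step 2 applies directly to the unit cubes.

If $\sigma_2=\sigma_3=\sigma$, the form has the matrix symbol
$$
\Pi_{-\sigma}(-\xi_2)\gamma^0\Pi_\sigma(\xi_3)=\gamma^0\Pi_{-\sigma}(\xi_2)\Pi_\sigma(\xi_3),
$$
which vanishes for $\xi_2=\xi_3$. At scales $\delta\ll1$ we have $M\sim1$, so the projections are Lipschitz. Freezing both at one point of $q_2$ leaves only multipliers of size $O(\delta)$. The contribution of scale $\delta$ is thus $N^C\delta^{1/2}$, which is summable.
\end{proof}

\subsection{A low-frequency fermion and two fast waves}
Let $C_1$ be a large constant. Consider unit cubes at $k_1,k_2,k_3$, with
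\begin{equation}\label{eq:sep}
k_1+k_2+k_3=O(1),\qquad\la k_1\ra\sim\la k_2\ra\sim N,\qquad\la k_3\ra=\mu,\qquad N\geq C_1\mu^4 .
\end{equation}
If $\sigma_1=\sigma_2$, then $|\Omega|\sim N$. If $\sigma_1=-\sigma_2$, we call the two fast waves \emph{parallel} and set $n=-\sigma_2k_2/|k_2|$. In that case, for any masses, \eqref{eq:kappa} gives
\begin{equation}\label{eq:par}
\Omega=\sum_j\sigma_j\kappa_j,\qquad\kappa_j\lesssim\mu^2/N\quad\text{and}\quad\Theta_j\lesssim\mu/N\quad(j=1,2).
\end{equation}

\begin{proposition}\label{prop:lowferm}
Assume \eqref{eq:sep}, and let $u_1,u_2$ be parallel. Let one of them be a test function, measured in $V^2$, and measure the other in $U^2$. If $u_3=a(D)w$ with $|a|\leq\Theta_3+N^{-1/2}$, then
$$
\Big|\iint u_1u_2u_3\Big|\lesssim\mu^CN^{1/2}\|u_1\|\,\|u_2\|\,\|w\|_{U^r}.
$$
\end{proposition}

\begin{proof}
Normalize the three norms. Let $d_*=C_2\mu^2/N$, where $C_2$ is large and is chosen before $C_1$. Split $u_3$ into the piece $\kappa_3\leq d_*$ and $O(\log N)$ dyadic pieces $\kappa_3\sim d\geq d_*$. With $d=d_*$ for the first piece, each piece satisfies
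\begin{equation}\label{eq:wa}
\kappa_3\lesssim d,\qquad\omega|a|^2\lesssim d .
\end{equation}

\smallskip\noindent{\bf Step 1. Non-resonant pieces.}
We claim that if \eqref{eq:wa} holds and $|\Omega|\gtrsim\mu^{-6}d$, the integral is $O(\mu^CN^{1/r'})$.

If $u_1$ or $u_2$ has high modulation, we use $L^2\times L^4\times L^4$. Lemma \ref{lem:str}(a) and \eqref{eq:wa} give $\|u_3\|_{L^4}\lesssim d^{1/2}$, and the result is $\mu^CN^{1/4}$.

Suppose that $u_3$ has high modulation. On the part where $\omega\sim l$, we have $|\xi_\parallel|\lesssim l$, $|\xi_\perp|^2\lesssim ld$, and $|a|\lesssim(d/l)^{1/2}$. By Bernstein's inequality and (U4), the $L^r_tL^{r'}_\perp L^\infty_\parallel$ norm of this part is
$$
\lesssim l^{1/2}(ld)^{\frac12-\frac1{r'}}(d/l)^{1/2}\,\mu^Cd^{-1/r}=\mu^Cl^{\frac12-\frac1{r'}}.
$$
This is summable over dyadic $l\lesssim\mu$. Lemma \ref{lem:str}(b) with exponents $(2r',2r)$ gives
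$$
\|u_1u_2\|_{L^{r'}_tL^r_\perp L^1_\parallel}\lesssim N^{1/r'},
$$
and the claim follows. By \eqref{eq:par}, it applies to all the dyadic pieces. Their sum is acceptable, since $1/r'<1/2$.

\smallskip\noindent{\bf Step 2. The piece $\kappa_3\leq d_*$.}
If this piece is not empty, \eqref{eq:kappa} gives $M^2\lesssim\mu d_*\ll1$, so $\delta_0\sim1$. Apply the boost along $n$ that multiplies $\kappa$ by $N$, divides $2\omega-\kappa$ by $N$, and fixes $\xi_\perp$. It has $\gamma\sim N$. In the new frame all three on-shell supports lie in a ball of radius $\Lambda\sim\mu^2$, and $|p_1+p_2+p_3|\lesssim N|\Omega|$ whenever the original frequencies sum to zero.

Split each wave into $O(\mu^C)$ pieces whose on-shell supports have diameter at most $c_1\mu^{-4}$ in the new frame, with $c_1$ small. If $N|\Omega|>c_1\mu^{-4}$ throughout a triple of pieces, Step 1 applies. Otherwise Lemma \ref{lem:res} applies, with $\delta\sim1$ and $\{i,l\}=\{1,2\}$. By \eqref{eq:wa}, it gives the bound
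$$
\mu^CN^{1/2}N^{1/2}d_*^{1/2}\lesssim\mu^CN^{1/2}.\qedhere
$$
\end{proof}

\subsection{A null form estimate}
Call a wave $u$ \emph{directed along $n$} if its frequencies lie in a unit cube, at $k$ say, on which $\Theta^2\leq\la k\ra^{-1}$.

\begin{lemma}\label{lem:null}
Let $u$ be directed along $n$, and let $w$ have frequencies in $\la\xi\ra\leq\mu$. Then, for any masses and signs, and uniformly in $k$,
$$
\|u\;\Theta(D)w\|_{L^2_{t,x}}\lesssim\mu^C\|u\|_{V^2}\|w\|_{U^2},
$$
where $\Theta$ is the symbol associated with $w$.
\end{lemma}

\begin{proof}
Let $N=\la k\ra$. By (U1) we may take $w$ free.

\smallskip\noindent{\bf Step 1. Free $u$.}
The part of $w$ on which $\Theta^2\leq4N^{-1/2}$ is handled by two $L^4$ estimates. For the other part, fix the space-time frequency of the product, and let $\xi$ be the frequency of $w$. On each line parallel to $n$, the admissible $\xi$ form an interval, because $\Theta$ is monotone. On this interval the sum of the two time frequencies has derivative at least $\Theta^2-N^{-1}\geq\Theta^2/2$ in $\xi_\parallel$. So the integral of $\Theta^2$ against the delta function of the time frequency is $\lesssim\int_{|\xi_\perp|\leq\mu}d\xi_\perp\lesssim\mu^2$. Cauchy--Schwarz and Plancherel's theorem give the estimate with constant $O(\mu)$.

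\smallskip\noindent{\bf Step 2. Step functions.}
Let $u$ have $K$ steps of norm at most one. Set $\mathcal Tf=u\,e^{i\sigma t\omega(D)}\Theta(D)\Xi(D/\mu)f$, where $\Xi$ is a smooth cutoff equal to one on the unit ball. Let $B(K)$ be the supremum of $\|\mathcal T\mathcal T^*\|$ over all such $u$. By Step 1, $B(1)\lesssim\mu^2$.

The symbol $\Theta^2=1+\sigma n\cdot\xi/\omega$ is smooth at scale $l$ where $\omega\sim l$. Summing the dispersive estimate over $l\lesssim\mu$, we see that the time kernel of $\mathcal T\mathcal T^*$ has norm $O(\mu^2/|t-t'|)$ on $L^2_x$. Cut the time axis at the middle step. By Hilbert's inequality, the two off-diagonal blocks have norm $O(\mu^2)$. Hence
$$
B(K)\leq B(\lceil K/2\rceil)+O(\mu^2),
$$
and so $B(K)\lesssim\mu^2\log(2K)$. We conclude by (U2).
\end{proof}

\section{Structure and nonlinearity of the model}\label{sec:struct}

\subsection{Half-wave formulation}
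Let $Q_A,Q_h,Q_\theta,Q_\psi$ be the right-hand sides of \eqref{eq:sys}. For a boson field $B\in\{A,h,\theta\}$ and for $\psi$, set
$$
B_\sigma=\tfrac12(B-i\sigma\omega^{-1}\del_tB),\qquad\psi_\sigma=\Pi_\sigma(D)\psi .
$$
Then $B=B_++B_-$ and $\del_tB=i\omega(B_+-B_-)$. Each of these \emph{half-waves} $u$ solves $(\del_t-i\sigma\omega)u=G$, where
\begin{equation}\label{eq:G}
G=\frac{i\sigma}{2\omega}Q_B\qquad\text{or}\qquad G=-i\Pi_\sigma\gamma^0Q_\psi .
\end{equation}

For a unit vector $n$, let $\ell=(1,n)$ and $\ellb=(1,-n)$, so that
\begin{equation}\label{eq:frame}
A\cdot A'=A_\perp\cdot A'_\perp-\tfrac12(A\cdot\ell)(A'\cdot\ellb)-\tfrac12(A\cdot\ellb)(A'\cdot\ell).
\end{equation}
On the unit cube at $k$, with sign $\sigma$, take $n=-\sigma k/|k|$ (any $n$ if $k=0$). Define norms on spinors, scalars, and vectors by
$$
|\psi|_k=|\psi|,\qquad|h|_k=\la k\ra^{1/2}|h|,\qquad|A|_k^2=|A\cdot\ellb|^2+\la k\ra|A_\perp|^2+\la k\ra^2|A\cdot\ell|^2 .
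$$
We write $L^2_k,U^2_k,V^2_k$ for the spaces built on these norms.

The symbol of $\del^\nu$ on a half-wave is $-i\pi^\nu$, where $\pi=\sigma\omega(1,\beta)$. On the cube, $\beta_\perp=O(\la k\ra^{-1})$ and $n\cdot\beta=1+O(\la k\ra^{-2})$. Therefore
$$
|A|_k\sim|A|+\la k\ra^{-1/2}|\pi\wedge A|+|\pi\cdot A| .
$$
For a free solution, the three terms on the right correspond to the half-waves of $A$, $F$, and $\del_\nu A^\nu$. Moreover, $\del_t\del_\nu A^\nu=-\del_jF^{0j}-m_q^2A^0$, and $\del_tF$ is a linear combination of $\nabla F$, $\nabla\del_\nu A^\nu$, and $A$. Summing over all half-waves $u$ of a state, we conclude that
\begin{equation}\label{eq:equiv}
\|\Phi\|_s^2\sim\sum_{u,k}\la k\ra^{2s}\|P_ku\|_{L^2_k}^2 .
\end{equation}

By \eqref{eq:frame}, for vectors as well as scalars, $\sup_{|B'|_k\leq1}|B'\cdot Q|\sim\la k\ra^{-1}|Q|_k$. This accounts for the factor $\omega^{-1}$ in \eqref{eq:G}. Thus, by (U3), the $U^2_k$ norm of a Duhamel term is estimated by pairing $Q_B$ or $\gamma^0Q_\psi$ with a test function \emph{normalized in $V^2_k$}. The quadratic terms give the five forms
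\begin{equation}\label{eq:forms}
\chi\chi'\chi'',\qquad\chi\,A\cdot A',\qquad\chi\,A\cdot\del\chi',\qquad h\,\psi^*\gamma^0\psi',\qquad A\cdot J[\psi,\psi'],
\end{equation}
where $\chi,\chi',\chi''$ now stand for $h$ or $\theta$. By inspection of \eqref{eq:sys}, the masses are always of the form $(m,M,M)$. They are $(m_\lambda,m_\lambda,m_\lambda)$ or $(m_\lambda,m_q,m_q)$ in the first three forms, $(m_\lambda,m_g,m_g)$ in the fourth, and $(m_q,m_g,m_g)$ in the fifth.

\subsection{Null structure of the spinor terms}
Let $\mathsf R=\frac12(1-n\cdot\alpha)$, an orthogonal projection. Since $H\alpha^j+\alpha^jH=2\xi_j$, a unit vector $z$ in the range of $\Pi_\sigma(\xi)$ satisfies $z^*\alpha z=\beta$. Hence
\begin{equation}\label{eq:Rpi}
|\mathsf R\,\Pi_\sigma(\xi)|\leq\Theta(\xi).
\end{equation}
We have
\begin{equation}\label{eq:Jl}
J[\psi,\psi']\cdot\ell=-2(\mathsf R\psi)^*\mathsf R\psi'.
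\end{equation}
If $\Upsilon=\gamma^0$, or if $\Upsilon=e\cdot\alpha$ with $e\perp n$, then $\Upsilon$ anticommutes with $n\cdot\alpha$. Therefore
\begin{equation}\label{eq:Jp}
\psi^*\Upsilon\psi'=(\mathsf R\psi)^*\Upsilon(1-\mathsf R)\psi'+((1-\mathsf R)\psi)^*\Upsilon\,\mathsf R\psi'.
\end{equation}
This covers $\psi^*\gamma^0\psi'$ and $J_\perp$.

\subsection{The iteration space}
For a vector field $G$ on $\RR^4$, define
$$
\|G\|_Z:=\sup\iint|G\cdot\ell|\,|u|^2 .
$$
The supremum is over all $n$, and all waves $u$ directed along $n$ with $\|u\|_{V^2}\leq1$, of either sign and any of the three masses. This seminorm is translation invariant, and $\|G\|_Z\lesssim\|G\|_{L^1_tL^\infty_x}$.

For $1\leq T<\infty$, let $X_T$ consist of the fields $\Phi$, with $A,h,\theta$ real, whose half-waves $u$ have sources $G_u=(\del_t-i\sigma\omega)u\in L^2_{t,x}$ supported in $0\leq t\leq T$, and for which
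\begin{align*}
\|\Phi\|_{X_T}:={}&\Big(\sum_{u,k}\la k\ra^{2s}\|P_ku\|_{U^2_k}^2\Big)^{1/2}\\
&+\sup_k\la k\ra^{s/2}\Big(\sum_u\|P_kG_u\|_{L^2_{t,x}}+\sum_\sigma\|P_k\psi_\sigma\|_{U^r}+\sum_\sigma\|P_kG_{A_\sigma}\|_Z\Big)
\end{align*}
is finite. We call the two lines the \emph{main} and \emph{auxiliary} norms. The space is complete, since $\|\cdot\|_Z$ is lower semicontinuous by Fatou's lemma. By \eqref{eq:equiv},
$$
\sup_t\|\Phi(t)\|_s\lesssim\|\Phi\|_{X_T},\qquad\|\Phi^\lin\|_{X_T}\lesssim\|\Phi_0\|_s .
$$
Let $\mathcal N_2,\mathcal N_3$ be the solutions with zero data whose sources are the polarized quadratic and cubic terms of \eqref{eq:sys}, multiplied by $1_{[0,T]}(t)$.

\begin{proposition}[Multilinear estimates]\label{prop:multi}
If $s\geq s_0$, then
\begin{align*}
\|\mathcal N_2(\Phi,\Phi')\|_{X_T}&\lesssim\eta_T^{-1/4}\|\Phi\|_{X_T}\|\Phi'\|_{X_T},\\
\|\mathcal N_3(\Phi,\Phi',\Phi'')\|_{X_T}&\lesssim\|\Phi\|_{X_T}\|\Phi'\|_{X_T}\|\Phi''\|_{X_T}.
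\end{align*}
\end{proposition}

\begin{proof}
Decompose all fields into half-waves and unit cubes. We first treat the main norm of $\mathcal N_2$. Consider one of the forms \eqref{eq:forms}, with two input pieces and a normalized test function. Let $k_{\rm lo},k_{\rm hi}$ be the cubes of the inputs, with $|k_{\rm lo}|\leq|k_{\rm hi}|$. We claim that the integral of the form is
\begin{equation}\label{eq:goal}
\lesssim\eta_T^{-1/4}\la k_{\rm lo}\ra^C\,\|u_{\rm lo}\|_*\,\|u_{\rm hi}\|_{U^2_{k_{\rm hi}}},
\end{equation}
where $\|u_{\rm lo}\|_*$ is the sum of the norms of this piece that occur in $X_T$. Since $\|u_{\rm lo}\|_*\lesssim\la k_{\rm lo}\ra^{-s/2}$ for a unit element of $X_T$, Young's inequality on $\mathbb Z^3$ then gives the result for large $s$.

Let $N$ and $\mu$ be the largest and smallest of the three values $\la k_j\ra$. If $N<C_1\mu^4$, or if the test function has the lowest frequency, then $N\lesssim\la k_{\rm lo}\ra^4$. In this case \eqref{eq:goal} follows from Proposition \ref{prop:crude}, whose last assertion covers the masses $(m_\lambda,m_g,m_g)$.

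We may therefore assume \eqref{eq:sep}, relabelling so that the third factor is an input of low frequency. Normalize all three factors. Each form is a finite sum of products of scalar waves of norm $O(1)$, and we call the constant in front of such a product its \emph{coefficient}. A fast scalar contributes $N^{-1/2}$ to the coefficient, a fast vector or spinor at most $1$, and a derivative on a fast wave at most $N$. \emph{In Steps 1--3 we omit factors $\mu^C$.}

\smallskip\noindent{\bf Step 1. The fast waves are not parallel.}
Here $|\Omega|\sim N$. If the third factor is a fermion, the coefficients are $O(1)$. By (U4) and two $L^4$ estimates, the integral is $\lesssim N^{-1/2}N^{1/4}N^{1/4}=1$.

If the third factor is a boson, the coefficients are $O(N^{1/2})$, and we need to gain $N^{-1/2}$. When a fast wave has high modulation, this follows from (U4), with the other fast wave in $L^\infty_tL^2_x$ and the boson in $L^2_tL^\infty_x$ by Lemma \ref{lem:str}(d). When the boson has high modulation, \eqref{eq:highmod} bounds its $L^2_{t,x}$ norm by $N^{-1}\|P_{k_3}G\|_{L^2_{t,x}}$. The two $L^4$ estimates cost $N^{1/2}$, which again leaves $N^{-1/2}$.

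\smallskip\noindent{\bf Step 2. Parallel waves and a low-frequency fermion.}
Use the direction $n$ of \eqref{eq:par}. It differs by $O(\mu/N)$ from the directions attached to the two fast cubes. So, for the fast waves, we have the following sizes:
\begin{equation}\label{eq:sizes}
A\cdot\ellb:\ 1,\qquad A_\perp:\ N^{-1/2},\qquad A\cdot\ell:\ N^{-1},\qquad\mathsf R\psi:\ N^{-1}.
\end{equation}
The last one comes from \eqref{eq:par} and \eqref{eq:Rpi}.

Only the last two forms in \eqref{eq:forms} occur. Expand them using \eqref{eq:frame}, \eqref{eq:Jl}, and \eqref{eq:Jp}. Each resulting term either has coefficient $O(N^{-1/2})$ and contains $\mathsf R\psi_{\rm lo}$, or has coefficient $O(N^{-1})$. By \eqref{eq:Rpi}, it is in both cases $N^{-1/2}$ times a product of the kind estimated in Proposition \ref{prop:lowferm}. This proves \eqref{eq:goal}.

\smallskip\noindent{\bf Step 3. Parallel waves and a low-frequency boson.}
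Now $\kappa_3\gtrsim1/\mu$ by \eqref{eq:kappa}, so $|\Omega|\geq d\sim1/\mu$ by \eqref{eq:par}. By (U4) and two $L^4$ estimates, any term with coefficient $O(N^{-1/2})$ is acceptable.

On a fast scalar we have $\del^\nu=-i\sigma\omega\ell^\nu+O(\mu)$. Together with \eqref{eq:frame} and \eqref{eq:sizes}, this gives the following coefficients:
$$
\begin{array}{c|c|c}
\text{form}&\text{fast factors}&\text{coefficient}\\\hline
\chi\chi'\chi''&\text{any two}&N^{-1}\\
\chi A\cdot A'&A,A'&N^{-1}\\
\chi A\cdot A',\ \ \chi A\cdot\del\chi'&\chi,A&N^{-1/2}\\
\chi A\cdot\del\chi'&A,\chi'&N^{-1/2}\\
h\psi^*\gamma^0\psi'&\psi,\psi'&N^{-1}
\end{array}
$$
There remain $\chi A\cdot\del\chi'$ and $A\cdot J[\psi,\psi']$ with $A$ of low frequency. Up to terms with coefficient $O(N^{-1})$, both reduce to
$$
\iint(A\cdot\ell)\,u_1u_2
$$
with coefficient $O(1)$, where $u_1,u_2$ are directed along $n$.

Split $A=\Mcal_{<d}A+\Mcal_{\geq d}A$. For the first part, one fast wave has high modulation, and we use $L^2_tL^\infty_x\times L^2_{t,x}\times L^\infty_tL^2_x$. By \eqref{eq:highmod}, the second part is the convolution of $P_{k_3}G_{A_\sigma}$ with a kernel of norm $O(\mu^C)$ in $L^1(\RR^4)$. Indeed, for a boson, the kernel of $e^{it\omega(D)}$ smoothly localized to a unit cube has $L^1_x$ norm $O(\la t\ra^C)$. By translation invariance and Cauchy--Schwarz, this part contributes
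$$
O\big(\|P_{k_3}G_{A_\sigma}\|_Z\|u_1\|_{V^2}\|u_2\|_{V^2}\big).
$$
This completes the proof of \eqref{eq:goal}.

\smallskip\noindent{\bf Step 4. Main norm of the cubic terms.}
It suffices to bound each output cube in $L^1_tL^2_x$, with weight $\la k\ra^s$ for $Q_A,Q_\psi$ and weight $\la k\ra^{s-1/2}$ for $Q_h,Q_\theta$. The cubic terms contain no derivatives. If the two factors of lowest frequency are bosons, put them in $L^2_tL^\infty_x$ and the third factor in $L^\infty_tL^2_x$.

Otherwise the term is either $\chi\psi^*\gamma^0\psi$ in $Q_h$ or $Q_\theta$, or $\chi\chi'\psi$ in $Q_\psi$ with a scalar at the highest frequency. In both cases the highest factor has at least half a derivative to spare. Put all three factors in $L^3_tL^6_x$, which costs a third of a derivative by Lemma \ref{lem:str}(c). Young's inequality sums the cubes.

\smallskip\noindent{\bf Step 5. Auxiliary norms.}
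These carry only the weight $\la k\ra^{s/2}$. So any bound in terms of the $U^2$ norms of the inputs, with a loss $N^C$ in the largest frequency, is sufficient.

The $L^2_{t,x}$ norm of each source is bounded by two $L^4$ estimates, with any third factor in $L^\infty$. The $U^r$ norm of the quadratic part of $\psi_\sigma$ is bounded by (U3) and Proposition \ref{prop:crude}, with the test function in $V^{r'}$. For the cubic part we use the $L^1_tL^2_x$ bound of Step 4.

Finally, $P_k\omega^{-1}$ has an integrable kernel, so it is enough to bound the terms of $Q_A$ in $Z$. The bosonic terms lie in $L^1_tL^\infty_x$ by Lemma \ref{lem:str}(d). For the current, \eqref{eq:Jl}, \eqref{eq:Rpi}, and Lemma \ref{lem:null} give
$$
\iint|J[\psi,\psi']\cdot\ell|\,|u|^2\leq2\|u\,\mathsf R\psi\|_{L^2}\|u\,\mathsf R\psi'\|_{L^2}\lesssim N^C\|\psi\|_{U^2}\|\psi'\|_{U^2}\|u\|_{V^2}^2 .\qedhere
$$
\end{proof}

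\section{Fixed-point argument and its consequences}\label{sec:proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:simple}}
We consider positive times, since negative times are treated in the same way. Suppose that $\eps\leq\eps_0\eta_T^{1/4}$ with $\eps_0$ small. By Proposition \ref{prop:multi}, the map
$$
\Phi\mapsto\Phi^\lin+\mathcal N_2(\Phi,\Phi)+\mathcal N_3(\Phi,\Phi,\Phi)
$$
is a contraction on a ball of radius $O(\eps)$ in $X_T$. Its fixed point solves \eqref{eq:sys} on $[0,T]$ and satisfies
$$
\|\Phi-\Phi^\lin\|_{X_T}\lesssim\eta_T^{-1/4}\eps^2 .
$$
Each cube is continuous in time, so $\Phi$ is continuous in $\|\cdot\|_s$ by dominated convergence. The system is semilinear and $A,\chi,\del\chi,\psi$ are bounded, so uniqueness follows from the standard energy estimate. This proves (ii).

In case (i) this applies to every $T$, and we obtain a global solution satisfying \eqref{eq:main}. By monotone convergence,
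$$
\sum_{u,k}\la k\ra^{2s}\|P_ku\|_{V^2_k([0,\infty))}^2\lesssim\eps^2 .
$$
Each localized profile therefore has a limit as $t\to\infty$. By dominated convergence and \eqref{eq:equiv}, the solution scatters in $\|\cdot\|_s$.

For \eqref{eq:DKG}, only the fourth form in \eqref{eq:forms} occurs. Proposition \ref{prop:crude} bounds it with no threshold factor. For \eqref{eq:DP}, only the fifth form occurs, with $P_L$ inserted. Since $P_L$ commutes with the matrices $\alpha^j$, the identities \eqref{eq:Jl} and \eqref{eq:Jp} persist with this insertion. This proves Theorem \ref{thm:simple}. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
Let $\delta=\eta_T^{1/2}$ and $t_1=c_2\delta^{-2}\leq T$, where $c_2$ is small and $\delta^2\ll c_2$. Let $f(x)=\delta^{3/2}f_0(\delta x)$, where $f_0\neq0$ is fixed and real, with $\widehat{f_0}\in C_c^\infty$. Then
$$
\|f\|_{H^{s+1}}\sim1,\qquad\big\||f|^2\big\|_2\sim\big\||\widehat f|*|\widehat f|\big\|_2\sim\delta^{3/2}.
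$$
We construct data with $\|\Phi_0^\eps\|_s\lesssim\eps$, which is enough after rescaling $\eps$. By Proposition \ref{prop:multi}, for fixed $\delta$ we have $\Phi^\eps-\Phi^{\eps,\lin}=\eps^2\Phi^{(2)}+O(\eps^3)$ on $[0,t_1]$, where $\Phi^{(2)}$ is the quadratic Duhamel term. We must show that $\|\Phi^{(2)}(t_1)\|_s\gtrsim\delta^{-1/2}$.

\smallskip\noindent{\bf Case 1: $|m_\lambda-2m_q|\leq\delta^2$.}
Let $f_0$ be a divergence-free vector field. Take $A^j=\eps f^j$ at $t=0$, and let all other data vanish. These data are Lorenz compatible. With $w=e^{it\omega(D)}f$, of mass $m_q$, the source for $h^{(2)}$ is
$$
\tfrac14q^2v\,(w\cdot w+2w\cdot\bar w+\bar w\cdot\bar w).
$$
Consider the Duhamel integral for $h_+^{(2)}$ in Fourier variables. For the first term, $\Omega=O(\delta^2)$, so the oscillatory factor is $1+O(c_2)$ on $[0,t_1]$. This term therefore has $L^2$ norm $\sim t_1\delta^{3/2}=c_2\delta^{-1/2}$. For the other two, $|\Omega|\gtrsim1$, and integration in time gives $O(\delta^{3/2})$.

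\smallskip\noindent{\bf Case 2: $|m_q-2m_g|\leq\delta^2$.}
Let $f_0$ be a scalar, and let $z_-=(1,0,0,0)^T$ and $z_+=(0,0,1,0)^T$. Take $\psi_0=\eps f(z_++z_-)$. Let the initial value of $A^0$ solve $(\Delta-m_q^2)A^0=q|\psi_0|^2$, and let all other data vanish. These data are Lorenz compatible, and $A^0=O(\eps^2)$ does not affect $\Phi^{(2)}$.

Here $m_g\sim1$, so $\Pi_\sigma(\xi)(z_++z_-)=z_\sigma+O(\delta)$ on the support of $\widehat f$. Also $z_-^*\alpha^3z_+=1$. In the Duhamel integral for the half-wave $(A^3)_+$, the term $q\psi_-^*\alpha^3\psi_+$ has $\Omega=O(\delta^2)$, and the other three terms have $|\Omega|\gtrsim1$. We conclude as in Case 1. \qed

\subsection{Proof of Corollary \ref{cor:decay}}
{\bf Step 1. Commuted equations.}
The solution is smooth, and has compact support on bounded time intervals. Let $\Phi^I$ be obtained from $\Phi$ by applying a string $I$ of Lie derivatives along translations and boosts. On spinors these are the modified fields of Bachelot \cite{Bach}. The system \eqref{eq:sys} is Poincar\'e covariant, so $\Phi^I$ solves the linear equations with sources given by the Leibniz rule.

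Extend $\Phi^I|_{[0,T]}$ by the free evolution. This gives an element of $X_T$. In Proposition \ref{prop:multi}, the terms in which all of $I$ falls on one factor are $O(\eps_0)\|\Phi^I\|_{X_T}$, and can be absorbed. By induction on the length of $I$, we get $\|\Phi^I\|_{X_T}\leq C_I$ for all $T$. The constant $C_I$ depends only on the data, on $s$ and $K_0$, and on a lower bound for $\eta$.

\smallskip\noindent{\bf Step 2. Hyperboloids.}
Translate time so that the data are posed at $t=t_0\geq2$ and supported in $|x|<t_0-1$. The boosts $L_a=x^a\del_t+t\del_a$ in Step 1 are taken in these coordinates. For $\varsigma\geq t_0$, let $\Hcal_\varsigma=\{t^2-|x|^2=\varsigma^2,\ t>0\}$, with the measure $dx$. The energy flux of a free wave through $\Hcal_\varsigma$ is at most its total energy, so
$$
\|(\varsigma/t)\,u\|_{L^2(\Hcal_\varsigma)}\lesssim\|f\|_2,\qquad m\|u\|_{L^2(\Hcal_\varsigma)}\lesssim\|\omega f\|_2 .
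$$
These are $L^2$ estimates, so they extend to atoms and hence to $U^2$. Summing over cubes and letting $T\to\infty$, we obtain
$$
\|A^I,\chi^I\|_{L^2(\Hcal_\varsigma)}+\|(\varsigma/t)\psi^I\|_{L^2(\Hcal_\varsigma)}+m_g\|\psi^I\|_{L^2(\Hcal_\varsigma)}\lesssim C_I .
$$
Lie derivatives differ from $L_a$ by constant matrices, and $I$ is arbitrary. So for every $u=\del^IL^J(A,\chi,\psi)$, with $m$ its mass, the hyperboloidal energy
$$
\int_{\Hcal_\varsigma}\Big(|(\varsigma/t)\del_tu|^2+\sum_a|t^{-1}L_au|^2+m^2|u|^2\Big)dx
$$
is bounded independently of $\varsigma$.

For functions supported in $|x|<t-1$, one has the Sobolev inequality \cite{LM,DLW}
$$
\sup_{\Hcal_\varsigma}t^{3/2}|u|\lesssim\sum_{|J|\leq2}\|L^Ju\|_{L^2(\Hcal_\varsigma)} .
$$
Apply it to $A$, $\chi$, $m_g\psi$, and $(\varsigma/t)\psi$, noting that $|L^J(\varsigma/t)|\lesssim\varsigma/t$. Since $\varsigma^2\geq t$ on the support, the stated rates follow for $\varsigma\geq t_0$. The rest of the support in $t\geq t_0$ is bounded, and is covered by \eqref{eq:main}. \qed

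\end{document}
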